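\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\phihat}{{\hat{\phi}}}
\newcommand{\HH}{{\operatorname{H}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\isom}{\cong}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Large Shafarevich-Tate groups in every fiber]{Pencils of elliptic curves with a large Shafarevich-Tate group in every fiber}
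\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field, let $2 \le n \le 5$, and let $r \ge 1$.
We construct a non-isotrivial family over $\PP^1_k$
whose fiber above every rational point is an elliptic curve
with $(\Z/n)^r$ in its Shafarevich-Tate group.
The same holds above every closed point of degree prime to $n$.
The elements come from algebraic families of genus~1 curves.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

The {\em Shafarevich-Tate group} $\Sha(E)$
of an elliptic curve $E$ over a number field $k$
classifies the torsors under $E$ that have a point
over each completion of $k$.
Its nonzero elements are represented by genus~1 curves
for which the Hasse principle fails.

In 1964, Cassels~\cite{cassels} showed that the $3$-torsion of $\Sha(E)$
is unbounded as $E$ varies over elliptic curves over $\Q$.
The same was later proved for $2$-torsion
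by B\"olling~\cite{bolling} and Kramer~\cite{kramer},
for $5$- and $7$-torsion by Fisher~\cite{fisher57},
and for $13$-torsion by Matsuno~\cite{matsuno}.
These results are obtained by selecting special members of a family,
through conditions on the primes of bad reduction.

It is a different matter to produce elements of $\Sha$
in {\em all} members of a family.
Colliot-Th\'el\`ene and Poonen~\cite{colliotpoonen}
found non-isotrivial families of plane cubics over $\PP^1_\Q$
in which every rational fiber is a counterexample to the Hasse principle.
Poonen~\cite{poonen} wrote down one explicitly;
the Jacobian of each of its rational fibers has $(\Z/3)^2$ in $\Sha$.

This leaves the question of whether the two phenomena can occur together.
Given $N$, is there a non-isotrivial family of elliptic curves
over $\PP^1_\Q$ with $\#\Sha \ge N$ in every rational fiber?
To our knowledge this has been open.
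We show that the answer is yes, over $\Q$ and over any other number field,
and that one can treat all fibers above points of odd degree
at the same time.

\begin{theorem}
\label{main}
Let $k$ be a number field, let $n \in \{2,3,4,5\}$, and let $r \ge 1$.
There exist a dense open subscheme $U \subseteq \PP^1_k$,
an elliptic curve $J \rightarrow U$ with non-constant $j$-invariant,
and $J$-torsors $X_a \rightarrow U$ for $a \in (\Z/n)^r$,
with classes depending additively on $a$,
such that the following hold for every finite extension $k'$ of $k$.
\begin{enumerate}
\item If $[k':k]$ is prime to $n$, then $U(k')=\PP^1(k')$.
\item For every $s \in U(k')$ and every $a$,
the fiber $X_{a,s}$ has a point over each completion of $k'$.
\item If $s \in U(k')$ and $X_{a,s}(k') \not= \emptyset$,
then $[k':k] \, a = 0$.
\end{enumerate}
In particular, if $[k':k]$ is prime to $n$, then for every $s \in \PP^1(k')$
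the Shafarevich-Tate group of $J_s$ over $k'$ contains $(\Z/n)^r$.
\end{theorem}

The proof is unconditional, and it requires no information about
Mordell-Weil ranks.

\section{The twisting construction}
\label{construction}

The case $n=2$ of Theorem~\ref{main} follows from the case $n=4$
by restricting to $a \in 2(\Z/4)^r$.
From now on, $n \in \{3,4,5\}$.
We write $G_K$ for the absolute Galois group of a field $K$.
All cochains are continuous.

Define a cubic $E_t$, a polynomial $D(t)$, and a function $f$ on $E_t$
by the table
$$
\begin{array}{c|l|l|l}
n & E_t & D(t) & f \\ \hline
3 & y^2+xy+ty=x^3 & 1-27t & y \\
4 & y^2+xy+ty=x^3+tx^2 & 1-16t & x^2-y \\
5 & y^2+(1+t)xy+ty=x^3+tx^2 & 1-11t-t^2 & xy+y-x^2.
\end{array}
$$
The discriminant of $E_t$ is $t^n D(t)$.
The invariant $c_4$ has constant term~$1$,
and is congruent modulo $D(t)$ to $3t$, $16t^2$, $5t^2$, respectively.

Let $K$ be a field of characteristic~0,
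let $t \in K$ satisfy $tD(t) \not= 0$, and put $E=E_t$.
The point $P=(0,0)$ has order $n$, its negative is $(0,-t)$,
and $f$ has divisor $n(P)-n(O)$.
Let $\phi: E \rightarrow E'$ be the quotient by $\langle P \rangle$,
let $\phihat$ be the dual isogeny, and let $M=E'[n]$.

Since $\phi(P)=O$, the divisor $\phihat^\ast((P)-(O))$ is principal,
so $f \circ \phihat$ is a constant times an $n$-th power in $K(E')$.
The expansion of $f$ at $O$ begins with $(x/y)^{-n}$,
so in fact $f \circ \phihat = h^n$ for some $h \in K(E')$.
We identify $\ker \phihat$ with $\mu_n$ by the Weil pairing,
which sends $T$ to the constant $h(\,\cdot\,+T)/h$.
This gives an exact sequence of $G_K$-modules, which we write additively:
\begin{equation}
\label{sequence}
	0 \longrightarrow \mu_n \longrightarrow M
	\stackrel{\phihat}{\longrightarrow} \langle P \rangle
	\longrightarrow 0.
\end{equation}
Choose $m \in M$ with $\phihat(m)=P$,
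and define $\xi(\sigma)=\sigma m - m \in \mu_n$.
We have $h(-m)^n = f(0,-t) = (-1)^n t$,
and $\sigma h(-m)/h(-m)$ is the root of unity
corresponding to $-\xi(\sigma)$.
Therefore
\begin{equation}
\label{xiclass}
	[\xi] = t^{-1} \quad \text{in }
	\HH^1(K,\mu_n) = K^\ast/K^{\ast n}.
\end{equation}

A homomorphism $\chi: G_K \rightarrow \Z/n$
gives a cocycle $\sigma \mapsto \chi(\sigma)P$,
and hence a torsor $E^\chi$ under $E$.
For $Q \in E'(K)$, choose $Q_1$ with $nQ_1=Q$,
and let $z_Q(\sigma)=\sigma Q_1 - Q_1 \in M$.
Since $\phi(\phihat(Q_1))=Q$,
the cohomology sequence of $\phi$ shows that
\begin{equation}
\label{trivial}
	E^\chi(K) \not= \emptyset \iff
	\chi P = \phihat \circ z_Q \text{ for some } Q \in E'(K).
\end{equation}

Our torsors will be the curves $E_t^\chi$,
for characters $\chi$ of $G_k$ that do not depend on $t$.
We embed these characters in a Galois extension $F/k$ of Heisenberg type.
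A rational point on $E_t^\chi$ then gives rise to a Brauer class,
whose local invariants can be expressed
through Frobenius elements of $F/k$ at the primes dividing $t$.
Finally we replace $t$ by a rational function of $s$
whose zeros and poles have residue field $F$.
The primes dividing $t$ still move with $s$,
but all except one of them split completely in $F$ and contribute nothing.
The remaining prime makes the sum of the invariants nonzero.

Two ingredients come from earlier work.
Base change by a rational function that takes local points
into prescribed open sets is used in~\cite{colliotpoonen} and~\cite{poonen};
Lemma~\ref{function} below is a version
that applies to infinitely many local fields at once.
The Brauer class is a form of the cochain
defining the Cassels-Tate pairing (see~\cite{morgansmith},
and see~\cite{fisherplatonic} for computations of this pairing
for $n=3,4,5$).
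The idea of governing such a pairing by Frobenius elements
in a nilpotent extension goes back to R\'edei~\cite{redei},
and was applied to quadratic twists by Smith~\cite{smith}.
We will work directly with the Brauer class,
so no properties of the pairing are needed.

\section{Lemmas}
\label{lemmas}

For a nonarchimedean local field $K$,
let $\OO_K$ be its valuation ring and $\mm_K$ the maximal ideal.

\begin{lemma}
\label{local}
Let $K$ be a finite extension of $\Q_\ell$, where $\ell \nmid n$,
with residue field $\kappa$.
Let $t \in \OO_K^\ast$ satisfy $D(t) \not= 0$, and let $E=E_t$.
\begin{enumerate}
\item[(a)] Suppose that $D(t) \in \mm_K$ and $\#\kappa \equiv 1 \pmod n$.
Then $t \in K^{\ast n}$,
and $E^\chi(K) \not= \emptyset$ for every $\chi$.
Moreover, there is a $G_K$-equivariant retraction
$\rho: M \rightarrow \mu_n$ of~\eqref{sequence}
such that $\rho \circ z_Q=0$ for all $Q \in E'(K)$.
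\item[(b)] If $\chi$ is unramified, then $E^\chi(K) \not= \emptyset$.
\item[(c)] The inertia group acts trivially on $M$.
If $Q \in E'(K)$ and $\phihat \circ z_Q$ vanishes on the inertia group,
then so does $z_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D(t)$ is a unit, then $E$ has good reduction.
Otherwise $c_4$ is a unit and $E$ has multiplicative reduction.
In both cases the equation is minimal,
and $P$ reduces to a nonsingular point,
because the coefficient $t$ of $y$ is a unit.

(a) The reduction of $P$ is a $\kappa$-point of order $n$
on a one-dimensional torus.
The nonsplit torus has $\#\kappa+1 \equiv 2 \pmod n$ points,
and $n \ge 3$, so our torus is split.
Tate's uniformization~\cite[Chapter~V]{silverman}
gives $E(\Kbar)=\Kbar^\ast/q^\Z$ with $q \in K^\ast$,
and $P$ corresponds to a primitive $n$-th root of unity $\zeta \in K$.
Then $E'(\Kbar)=\Kbar^\ast/q^{n\Z}$,
with $\phi$ induced by the $n$-th power map
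and $\phihat$ induced by the identity.
Thus $M = \langle \zeta \rangle \times \langle q \rangle$
has trivial Galois action, and $\ker \phihat = \langle q \rangle$.
In particular $\xi=0$, so $t \in K^{\ast n}$ by~\eqref{xiclass}.

Let $\rho$ be the projection onto $\langle q \rangle$.
Any $Q \in E'(K)$ is represented by some $\alpha \in K^\ast$, and
	$$z_Q(\sigma) = \sigma(\alpha^{1/n})/\alpha^{1/n}
		\in \langle \zeta \rangle.$$
Hence $\rho \circ z_Q=0$.
By Kummer theory, every homomorphism $G_K \rightarrow \langle \zeta \rangle$
arises from some $\alpha$,
so~\eqref{trivial} shows that every $E^\chi$ has a $K$-point.

(b) Let $K^{\mathrm{nr}}$ be the maximal unramified extension of $K$,
let $\Gamma$ be its Galois group,
and let $\Phi$ be the geometric component group of the N\'eron model of $E$.
The map $\HH^1(\Gamma,E(K^{\mathrm{nr}})) \rightarrow \HH^1(\Gamma,\Phi)$
is an isomorphism~\cite[Proposition~I.3.8]{milne}.
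It kills the class of $\chi P$, since $P$ maps to $0$ in $\Phi$.

(c) If $E$ has good reduction, then so does $E'$,
and all $n$-division points of points of $E'(K)$
are defined over $K^{\mathrm{nr}}$.
Otherwise, replace $K$ by its unramified extension $K(\mu_n)$,
so that~(a) applies.
Then $G_K$ acts trivially on $M$.
The last assertion holds because $\rho \circ z_Q=0$
and $\ker \rho \cap \ker \phihat = 0$.
\end{proof}

The next lemma is a standard application of class field theory,
of the kind used in the Scholz-Reichardt method~\cite[Chapter~2]{serre}.

\begin{lemma}
\label{character}
Let $K$ be a number field,
and let $S$ be a finite set of places
containing the archimedean places and those dividing $n$.
Let $w_1,\dots,w_N$ be distinct primes outside $S$,
and let $e_1,\dots,e_N \in \Z/n$.
Then there is a homomorphism $\eta: G_K \rightarrow \Z/n$
that vanishes on the decomposition groups at $S$,
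is unramified at each $w_i$ with $\eta(\Frob_{w_i})=e_i$,
and is ramified only above rational primes congruent to $1$ modulo $n$.
\end{lemma}

\begin{proof}
Enlarge $S$, avoiding the $w_i$,
so that the ring $\OO_S$ of $S$-integers is a principal ideal domain.
Let $\pi_i \in \OO_S$ generate $w_i$,
and fix a primitive $n$-th root of unity $\zeta$.
Put
	$$K_1 = K\bigl(\zeta,(\OO_S^\ast)^{1/n}\bigr), \qquad
	K_2 = K_1\bigl(\pi_1^{1/n},\dots,\pi_N^{1/n}\bigr).$$
The $w_i$ are unramified in $K_1$,
so taking valuations shows that $\Gal(K_2/K_1) \isom \mu_n^N$.
By the Chebotarev density theorem,
there is a prime ${\mathfrak Q}$ of $K_2$,
above a prime $\qq \not\in S \cup \{w_1,\dots,w_N\}$ of $K$
with residue field of prime order $\ell$,
whose Frobenius over $K$ fixes $K_1$
and multiplies each $\pi_i^{1/n}$ by $\zeta^{-e_i}$.
Then $\ell \equiv 1 \pmod n$.
Define $\omega: \OO_\qq^\ast \rightarrow \Z/n$ by
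	$$\alpha^{(\ell-1)/n} \equiv \zeta^{\omega(\alpha)}
		\pmod{\mathfrak Q}.$$
It kills $\OO_S^\ast$, and $\omega(\pi_i)=-e_i$.

The id\`ele class group of $K$ equals
	$$\Bigl( \prod_{v \in S} K_v^\ast \times
		\prod_{v \not\in S} \OO_v^\ast \Bigr) \Big/ \OO_S^\ast,$$
so applying $\omega$ to the component at $\qq$ defines a character of it.
This character is trivial on $K_v^\ast$ for $v \in S$,
and is unramified outside $\qq$.
On a uniformizer at $w_i$ it takes the value $\omega(\pi_i^{-1})=e_i$.
Let $\eta$ be the corresponding character of $G_K$.
\end{proof}

Let $H$ be the group of triples $({\mathbf x},{\mathbf y},Z)$,
where ${\mathbf x},{\mathbf y} \in (\Z/n)^r$ are column vectors
and $Z$ is an $r \times r$ matrix over $\Z/n$, with multiplication
	$$({\mathbf x},{\mathbf y},Z)({\mathbf x}',{\mathbf y}',Z')
	= ({\mathbf x}+{\mathbf x}',\; {\mathbf y}+{\mathbf y}',\;
		Z+Z'+{\mathbf x}\,{\mathbf y}'^{\,T}).$$
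The commutator of $({\mathbf x},0,Z)$ and $(0,{\mathbf y},Z')$
is $(0,0,{\mathbf x}\,{\mathbf y}^T)$.
Hence the commutator subgroup of $H$ consists of
the central elements $(0,0,Z)$,
and any subgroup of $H$ that surjects onto
the abelianization $(\Z/n)^{2r}$ is equal to $H$.

\begin{lemma}
\label{heisenberg}
There is a Galois extension $F/k$ with group $H$
in which the archimedean places and the primes dividing $n$ split completely,
and which is ramified only above rational primes
congruent to $1$ modulo $n$.
\end{lemma}

\begin{proof}
Let $S$ consist of the archimedean places of $k$ and the primes dividing $n$.
Choose distinct primes $w_1,\dots,w_r$ outside $S$,
and use Lemma~\ref{character} to find characters $\chi_1,\dots,\chi_r$
with $\chi_i(\Frob_{w_j})=\delta_{ij}$.
They cut out an extension $L/k$ with group $A \isom (\Z/n)^r$.

Next choose distinct primes $w_1',\dots,w_r'$ outside $S$
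that split completely in $L$.
Apply Lemma~\ref{character} to $L$ and the places above $S$,
to obtain for each $j$ a character $\eta_j$ of $G_L$
whose Frobenius value is $1$ at one prime above $w_j'$,
and is $0$ at all the other primes above $w_1',\dots,w_r'$.
By Shapiro's lemma, there is a cocycle $\beta_j$ of $G_k$
with values in the group ring $(\Z/n)[A]$ such that
\begin{equation}
\label{shapiro}
	\beta_j(\tau) = \sum_{\alpha \in A}
		\eta_j(\tilde{\alpha}^{-1} \tau \tilde{\alpha}) \, \alpha
	\qquad \text{for $\tau \in G_L$,}
\end{equation}
where $\tilde{\alpha} \in G_k$ is a lift of $\alpha$.

Define linear forms on $(\Z/n)[A]$ by
$\lambda_0(\alpha)=1$ and $\lambda_i(\alpha)=\chi_i(\alpha)$
for $\alpha \in A$ and $1 \le i \le r$.
Put $\psi_j = \lambda_0 \circ \beta_j$
and $\epsilon_{ij} = \lambda_i \circ \beta_j$.
The relation $\beta_j(\sigma\tau)=\beta_j(\sigma)+\sigma \beta_j(\tau)$
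shows that $\psi_j$ is a homomorphism and that
\begin{equation}
\label{epsilon}
	\epsilon_{ij}(\sigma\tau) = \epsilon_{ij}(\sigma)
		+ \epsilon_{ij}(\tau) + \chi_i(\sigma) \psi_j(\tau).
\end{equation}
Thus $((\chi_i),(\psi_j),(\epsilon_{ij}))$
is a homomorphism $G_k \rightarrow H$.
By~\eqref{shapiro}, a Frobenius element at $w_j'$
has $\chi_i=0$ and $\psi_i=\delta_{ij}$ for all $i$.
Since $(\chi_i)$ is surjective,
the image surjects onto $(\Z/n)^{2r}$, and so it is all of $H$.

Let $F$ be the fixed field of the kernel.
By~\eqref{shapiro}, $F$ lies in the compositum of
the $k$-conjugates of the extensions of $L$ cut out by the $\eta_j$.
This gives the assertions about splitting and ramification.
\end{proof}

\begin{lemma}
\label{function}
Let $F/k$ be a finite Galois extension,
and let $\Sigma$ be a finite set of primes of $k$.
There is a non-constant $u \in k(s)$ with the following property.
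Let $v$ be any prime of $k$,
and let $K$ be any finite extension of $k_v$
into which $F$ does not embed over $k$.
Then $u(\PP^1(K)) \subseteq \OO_K^\ast$,
and if $v \in \Sigma$, then $u(\PP^1(K)) \subseteq 1+\mm_K$.
\end{lemma}

\begin{proof}
Let $g$ be the minimal polynomial over $k$
of an algebraic integer generating $F$.
Let $\theta_1,\dots,\theta_N$ be its roots and $\Delta$ its discriminant.
Enlarge $\Sigma$ to contain the primes dividing $\Delta$,
and choose a positive integer $d$
with $|d|_v < |\Delta|_v$ for all $v \in \Sigma$.
The function
	$$u(s) = \frac{g(s+d)}{g(s)}
		= \prod_{i=1}^N \left( 1 + \frac{d}{s-\theta_i} \right)$$
is non-constant, and $u(\infty)=1$.

Let $s \in K$.
No $\theta_i$ lies in $K$,
and $|\theta_i-\theta_j|_v \ge |\Delta|_v$ for $i \not= j$.
Krasner's Lemma therefore implies that
	$$|s-\theta_i|_v \ge |\Delta|_v \qquad \text{for all $i$.}$$
If $v \in \Sigma$, it follows that $u(s) \in 1+\mm_K$.
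If $v \not\in \Sigma$, then $|\Delta|_v=1$,
and it follows that $|g(s)|_v=\max(1,|s|_v)^N$.
Applying this also to $s+d$ gives $|u(s)|_v=1$.
\end{proof}

\section{The family}
\label{family}

Fix $F$ as in Lemma~\ref{heisenberg},
and keep the notation $\chi_i$, $\psi_j$, $\epsilon_{ij}$
for the coordinates of $G_k \rightarrow H$.
Let $\Sigma$ be the set of primes of $k$ that ramify in $F$.
By the Chebotarev density theorem, we may fix a prime $v_0 \not\in \Sigma$
whose Frobenius is the central element $(0,0,I)$,
where $I$ is the identity matrix.

\begin{prop}
\label{basepoint}
There exist $t_0 \in k^\ast$ and a prime $v_1$ that splits completely in $F$,
such that $t_0$ generates the ideal $v_0 v_1$
and $v(D(t_0))>0$ for all $v \in \Sigma$.
\end{prop}

\begin{proof}
Let $v \in \Sigma$.
The residue characteristic is $1$ modulo $n$,
so $D$ has a root modulo $v$.
(For $n=5$, the discriminant of $D$ is $125$, and $\sqrt{5} \in \Q(\mu_5)$.)
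The root is nonzero, since $D(0)=1$.
Choose $t_1 \in k^\ast$ reducing to such a root at every $v \in \Sigma$,
with $D(t_1) \not= 0$.
By Lemma~\ref{local}(a), $t_1$ is an $n$-th power in $k_v$
for all $v \in \Sigma$.

Let $F_0$ be the maximal abelian subextension of $F/k$.
It has exponent $n$, is unramified outside $\Sigma$,
and is split at the archimedean places.
By Artin reciprocity,
the ideal $(t_1)$ has trivial Artin symbol in $\Gal(F_0/k)$.
So does $v_0$, since its Frobenius lies in the commutator subgroup of $H$.

Let $\ff$ be a modulus with support $\Sigma$
that is divisible by the conductor of $F_0$,
and let $k_\ff$ be its ray class field.
Then $k_\ff \cap F = F_0$.
Hence some element of $\Gal(k_\ff F/k)$ is trivial on $F$
and restricts to the Artin symbol of $(t_1) v_0^{-1}$ on $k_\ff$.
Let $v_1 \not\in \Sigma$ be a prime with this Frobenius.
Then $v_1$ splits completely in $F$,
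and $v_0 v_1 = (t_1 t_2)$ for some $t_2 \equiv 1 \pmod{\ff}$.
Take $t_0=t_1t_2$.
\end{proof}

Let $u$ be given by Lemma~\ref{function} for $F$ and $\Sigma$, and set
\begin{equation}
\label{substitution}
	t(s) = t_0 \, u(s).
\end{equation}
Let $U \subseteq \PP^1_k$ be the open subscheme
on which $t(s) \not= 0,\infty$ and $D(t(s)) \not= 0$.
Let $J \rightarrow U$ be the elliptic curve with fibers $J_s=E_{t(s)}$.
For $a=(a_1,\dots,a_r) \in (\Z/n)^r$, put $\chi_a = \sum_i a_i \chi_i$.
Regard $\chi_a$ as a constant $\Z/n$-torsor over $U$,
and let $X_a$ be its pushforward under
the homomorphism $\Z/n \rightarrow J$ sending $1$ to $P$.
The class of $X_a$ is additive in $a$, and its fibers are
	$$X_{a,s} = E_{t(s)}^{\chi_a}.$$

Now let $k'$ be a finite extension of $k$, let $s \in \PP^1(k')$,
and write $t=t(s)$.
For a place $w$ of $k'$, let $G_w \subseteq G_{k'}$ be a decomposition group.
If $w$ is finite, normalize it to have value group $\Z$,
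and let $e_w$ and $f_w$ be its ramification index and residue degree over $k$.
Call $w$ {\em neutral} if $G_w$ has trivial image in $H$,
or equivalently if $F$ embeds in $k'_w$ over $k$.
Archimedean places, places dividing $n$, and places above $v_1$ are neutral.
By Lemma~\ref{function} and Proposition~\ref{basepoint},
each place $w$ is of one of the following four types.
\begin{enumerate}
\item[(I)] $w$ is neutral.
\item[(II)] $w$ is not neutral and lies above $v_0$.
Then $w(t)=e_w$, and $G_w \rightarrow H$ is unramified
and sends Frobenius to $(0,0,f_w I)$.
\item[(III)] $w$ is not neutral and lies above $\Sigma$.
Then $w(t)=0$ and $w(D(t))>0$,
and the residue characteristic is $1$ modulo $n$.
\item[(IV)] $w$ is not neutral and does not lie above $\Sigma \cup \{v_0\}$.
Then $w \nmid n$ and $w(t)=0$, and $G_w \rightarrow H$ is unramified.
\end{enumerate}

\begin{prop}
\label{localpoints}
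If $s \in U(k')$, then $X_{a,s}(k'_w) \not= \emptyset$
for all $a$ and all places $w$ of $k'$.
\end{prop}

\begin{proof}
At places of types~(I) and~(II), the character $\chi_a$ vanishes on $G_w$.
For type~(III) use Lemma~\ref{local}(a),
and for type~(IV) use Lemma~\ref{local}(b).
\end{proof}

\begin{prop}
\label{globalpoints}
If $s \in U(k')$ and $X_{a,s}(k') \not= \emptyset$,
then $[k':k] \, a=0$.
\end{prop}

\begin{proof}
We use the notation of Section~\ref{construction},
with $K=k'$ and $E=E_t$.
Fix $j \in \{1,\dots,r\}$, and consider the functions
	$$\chi=\chi_a, \qquad \psi=\psi_j, \qquad
		\epsilon=\sum_{i=1}^r a_i \epsilon_{ij}$$
on $G_{k'}$.
By~\eqref{trivial}, there exists $Q \in E'(k')$
such that $z=z_Q$ satisfies $\phihat \circ z=\chi P$.
Then $b(\sigma) := z(\sigma)-\chi(\sigma)m$ lies in $\mu_n$.
Define a $2$-cochain with values in $\mu_n$ by
\begin{equation}
\label{gamma}
	\gamma(\sigma,\tau) = \psi(\tau) \, b(\sigma)
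		+ \epsilon(\tau) \, \xi(\sigma).
\end{equation}
By~\eqref{epsilon},
the coboundary of the $M$-valued cochain $\epsilon m$ is
\begin{align*}
	\partial(\epsilon m)(\sigma,\tau)
	&= \epsilon(\tau) \, \sigma m - \epsilon(\sigma\tau) \, m
		+ \epsilon(\sigma) \, m \\
	&= \epsilon(\tau) \, \xi(\sigma) - \chi(\sigma)\psi(\tau) \, m.
\end{align*}
Hence, as cochains with values in $M$,
\begin{equation}
\label{gammainM}
	\gamma = z \cup \psi + \partial(\epsilon m).
\end{equation}
In particular $\gamma$ is a cocycle.
Its class lies in $\HH^2(k',\mu_n)$,
the $n$-torsion of the Brauer group of $k'$.
We compute its local invariants.

If $w$ is of type~(I), then $\psi$ and $\epsilon$ vanish on $G_w$,
so $\inv_w \gamma=0$ by~\eqref{gamma}.

If $w$ is of type~(III),
apply the retraction $\rho$ of Lemma~\ref{local}(a) to~\eqref{gammainM}.
Since $\rho \circ \gamma = \gamma$ and $\rho \circ z=0$ on $G_w$,
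the restriction of $\gamma$ to $G_w$ is the coboundary of $\epsilon\rho(m)$.
Thus $\inv_w \gamma=0$.

If $w$ is of type~(IV), then $\chi$, $\psi$, and $\epsilon$
factor through the quotient $\hat{\Z}$ of $G_w$ by inertia.
By Lemma~\ref{local}(c), so do $\xi$ and $z$.
The local class of $\gamma$ therefore comes from $\HH^2(\hat{\Z},\mu_n)=0$,
and again $\inv_w \gamma=0$.

If $w$ is of type~(II), then on $G_w$ we have $\psi=0$,
and $\epsilon$ is the unramified character sending Frobenius to $f_w a_j$.
So $\gamma$ restricts to $\xi \cup \epsilon$.
By~\eqref{xiclass} and the formula for the invariant
of a cyclic algebra split by an unramified extension,
\begin{equation}
\label{invariant}
	\inv_w \gamma = \pm \frac{e_w f_w a_j}{n} \in \Q/\Z,
\end{equation}
with a sign that depends only on conventions, and not on $w$.
Formula~\eqref{invariant} holds also for the neutral places above $v_0$:
for these, $n$ divides $f_w$ because $(0,0,I)$ has order $n$,
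so both sides are $0$.

The invariants of a global Brauer class add up to $0$,
and $\sum_{w | v_0} e_w f_w = [k':k]$.
Hence $[k':k] \, a_j=0$ in $\Z/n$.
This holds for every $j$.
\end{proof}

\section{The Shafarevich-Tate groups}
\label{sha}

We can now finish the proof of Theorem~\ref{main}.
Parts~(2) and~(3) are
Propositions \ref{localpoints} and~\ref{globalpoints}.

For part~(1), suppose that $[k':k]$ is prime to $n$,
and let $s \in \PP^1(k')$.
Since $n$ is a prime power,
there is a place $w$ above $v_0$ with $e_w f_w$ prime to $n$.
Such a place is not neutral, so it is of type~(II),
and $w(t(s))=e_w$ is finite and positive.
Hence $t(s) \not= 0,\infty$, and $D(t(s)) \equiv 1 \pmod w$.
Thus $s \in U(k')$.
By~(2) and~(3), the map $a \mapsto [X_{a,s}]$ is then
an injective homomorphism
	$$(\Z/n)^r \hookrightarrow \Sha(J_s).$$
Finally, the $j$-invariant of $E_t$ has a pole at $t=0$,
and the function~\eqref{substitution} is non-constant,
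so the $j$-invariant of $J$ is non-constant.
This proves Theorem~\ref{main}.

Part~(3) is best possible for these torsors:
$X_a$ becomes trivial over the cyclic extension cut out by $\chi_a$,
whose degree is the order of $a$.
So for every $s \in \PP^1(k)$,
the period and the index of $X_{a,s}$ are both equal to the order of $a$.

The bound $n \le 5$ enters because Lemma~\ref{function}
controls only two fibers of $u$, those above $0$ and $\infty$.
For $n \ge 6$, the modular curve $X_1(n)$ has at least three cusps
at which the marked point leaves the identity component,
and the argument would require control above all of them.
We do not know whether Theorem~\ref{main} holds for any $n \ge 6$.

\end{document}
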